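# A short proof of Klain's Reliability Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klain characterized the compact convex sets $L$ for which translative covering of all $d$-dimensional shadows of a convex set $K$ forces $L$ to contain a translate of $K$. We prove his theorem with one elementary lemma, used once in each direction. The main idea is to deform a ball inside $L$ into $K$ until it jams. The jammed set is still a union of balls, so it can touch the boundary of $L$ only at regular points. This removes polytope approximation and all boundary-structure theory from the proof.

## 1. The theorem and earlier proofs

All convex sets are nonempty. Fix $1\le d\le n-1$, and let $K,L\subset\mathbb R^n$ be compact and convex. We say that $K$ *fits in* $L$ if $L$ contains a translate of $K$. We say that $K$ *hides behind* $L$ if $\pi K$ fits in $\pi L$ for every orthogonal projection $\pi$ onto a $d$-dimensional subspace. The set $L$ is *$d$-reliable* if every $K$ that hides behind $L$ fits in $L$.

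Translate $L$ so that its affine hull $E$ is a linear subspace. **Interiors, boundaries, balls and normals are taken in $E$.** Klain also passes to the affine hull when $E\ne\mathbb R^n$.

For a compact set $M$, write $h_M(u)=\max_{x\in M}u\cdot x$. A unit vector $u\in E$ is a *normal* of $L$ at $x\in L$ if $u\cdot x=h_L(u)$. A point with exactly one normal is *regular*. Let $N(L)$ be the set of normals at regular points.

Unit vectors $u_0,\dots,u_m$ form a *simplicial family* if they span an $m$-dimensional space and $\sum c_iu_i=0$ for some $c_0,\dots,c_m>0$. Equivalently, they are the outer facet normals of an $m$-simplex. The linear relation is unique up to scale, so every proper subfamily is linearly independent. The relation also shows that

$$\text{no vector } v \text{ satisfies } u_i\cdot v<0 \text{ for all } i. \tag{$*$}$$

**Reliability Theorem** (Klain [1]). *A compact convex set $L\subset\mathbb R^n$ is $d$-reliable if and only if every simplicial family in $N(L)$ has at most $d+1$ members.*

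### Earlier proofs

I know of two routes to this theorem.

**Klain's proof [1].** Sufficiency is first proved for polytopes, by a maximal dilation argument. The general case uses the density of regular boundary points, a decreasing sequence of circumscribed polytopes, and a passage to the limit. For necessity, each shadow of an inscribed polytope is moved into the interior of the corresponding shadow of $L$. Compactness of the Grassmannian then gives a uniform dilation factor. A separate proposition handles sets without interior in $\mathbb R^n$.

**The route through Helly dimension.** By [2, Theorem 1.3], $K$ hides behind $L$ exactly when every $d+1$ points of $K$ can be translated together into $L$. Brandenberg and König [3, Theorem 3.3] give a short proof of an equivalent identity for full-dimensional $L$. Thus $d$-reliability says that the translates of $L$ have Helly number at most $d+1$. Boltyanski's theorem on Helly dimension identifies that number, for a convex body, with the largest size of a simplicial family in $N(L)$; see [4] and [5, Chapter IV]. This derivation is short only because it quotes a theorem equivalent to the one being proved.

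### What is new

The contribution is the proof, in particular the one-step proof of sufficiency. It produces the required regular points directly, without first knowing that they are dense or that their supporting half-spaces cut out $L$. The proof of necessity is a short combination of classical ideas.

| Step | Klain's proof | This proof |
|---|---|---|
| Sufficiency | Polytope case, density theorem, approximation, limit | One maximal choice |
| Necessity | A perturbation for each shadow, then uniformity over the Grassmannian | Finitely many translations and a Radon partition |
| $\dim L<n$ | Separate embedding proposition | The same argument |

Neither of the two theorems in the second route is used or proved as an intermediate step.

The ingredients have precedents. The lemma below is essentially the standard touching condition for optimal containment [3, Theorem 2.3]. It is folklore that a boundary point touched by an inscribed ball is regular. Minkowski interpolation was applied to shadow covering, for volume comparisons, in [6]. Our counterexample starts from the same points as Klain's. We verify it by the argument in Radon's proof of Helly's theorem; Helly's theorem is applied to shadows in the same way in [2].

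## 2. The proof

Besides basic separation of convex sets, we use two elementary facts.

* **Carathéodory.** Every point of $\operatorname{conv}U$ is a convex combination, with positive weights, of affinely independent points of $U$. In particular, $\operatorname{conv}U$ is compact if $U$ is.
* **Radon.** A list of at least $d+2$ points in $\mathbb R^d$ can be split into two parts whose convex hulls meet. (Split an affine dependence according to the signs of its coefficients.)

**Lemma.** *Let $M\subset L$ be nonempty and compact, and let $U$ be the set of normals of $L$ at points of $M$. If $U$ contains no simplicial family, then a translate of $M$ lies in $\operatorname{int}L$.*

*Proof.* The set $U$ consists of the unit vectors $u\in E$ with $h_M(u)=h_L(u)$, so it is compact. If $0\in\operatorname{conv}U$, Carathéodory's theorem gives a simplicial family in $U$. Hence $0\notin\operatorname{conv}U$, and some $v\in E$ satisfies $u\cdot v<0$ for all $u\in U$.

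On the compact set of unit vectors $u\in E$ with $u\cdot v\ge0$, the continuous function $h_L-h_M$ is therefore positive. So for small $\varepsilon>0$,
$$h_M(u)+\varepsilon\,u\cdot v<h_L(u)$$
on that set. The same inequality is obvious when $u\cdot v<0$. Thus $M+\varepsilon v\subset\operatorname{int}L$. ∎

### Sufficiency

Suppose that $K$ hides behind $L$ but does not fit in $L$. We find a simplicial family in $N(L)$ with at least $d+2$ members.

In every direction, the width of $K$ is at most that of $L$. So we may translate $K$ into $E$. Fix a closed ball $B\subset\operatorname{int}L$ of positive radius. Among the sets
$$M=(1-\lambda)B+\lambda K+t\qquad(0\le\lambda\le1,\ t\in E)$$
that are contained in $L$, choose one with the largest $\lambda$. This is possible because the admissible pairs $(\lambda,t)$ form a compact set containing $(0,0)$.

Since $K$ does not fit in $L$, we have $\lambda<1$. No translate of $M$ lies in $\operatorname{int}L$, for otherwise $\lambda$ could be increased. By the Lemma, there is a simplicial family $u_0,\dots,u_m$ of normals of $L$ at points of $M$.

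These points are regular. Indeed, $\lambda<1$, so each point of $M$ lies in a ball of positive radius contained in $L$. A hyperplane supporting $L$ at that point must be the tangent hyperplane of the ball. Hence $u_0,\dots,u_m\in N(L)$.

Suppose that $m\le d$. Then the $u_i$ lie in a $d$-dimensional subspace. The shadows on this subspace give a vector $w$ with $h_K(u_i)+u_i\cdot w\le h_L(u_i)$ for all $i$. Also $h_B(u_i)<h_L(u_i)$. Therefore
$$h_L(u_i)=h_M(u_i)=(1-\lambda)h_B(u_i)+\lambda h_K(u_i)+u_i\cdot t<h_L(u_i)-u_i\cdot(\lambda w-t)$$
for all $i$, contradicting $(*)$. So $m\ge d+1$.

### Necessity

Let $x_0,\dots,x_m$ be regular points whose normals $u_0,\dots,u_m$ form a simplicial family, with $m\ge d+1$. We construct a set that hides behind $L$ but does not fit in $L$.

For each $j$, the normals of $L$ at points of $\{x_i:i\ne j\}$ are exactly the $u_i$ with $i\ne j$. These are linearly independent, so the Lemma gives a vector $t_j$ with $x_i+t_j\in\operatorname{int}L$ for all $i\ne j$. Put $y_i=x_i+\varepsilon u_i$, where $\varepsilon>0$ is so small that
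$$y_i+t_j\in\operatorname{int}L\qquad\text{whenever } i\ne j. \tag{1}$$
Let $K=\operatorname{conv}\{y_0,\dots,y_m\}$.

We have $u_i\cdot y_i>h_L(u_i)$. So $K+v\subset L$ would force $u_i\cdot v<0$ for all $i$, contradicting $(*)$. Thus $K$ does not fit in $L$.

Now let $\pi$ be a projection onto a $d$-dimensional subspace. By Radon's lemma, the list $\pi t_0,\dots,\pi t_m$ splits into two parts whose convex hulls share a point $w$. For each $i$, one of the parts omits the index $i$. Hence $\pi y_i+w$ is a convex combination of points $\pi(y_i+t_j)$ with $j\ne i$, and these lie in $\pi L$ by (1). Thus $\pi K+w\subset\pi L$, and $K$ hides behind $L$.

This completes the proof of the theorem. ∎

## 3. Klain's other results

The theorem is item (2) of the five results listed in the abstract of [1]. For completeness we prove the other four. None of this section is needed above. The proofs avoid Lutwak's containment theorem and Minkowski's existence theorem, both of which are used in [1].

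The set $L$ is *$d$-decomposable* if $L=L_1+\dots+L_k$, where $\mathbb R^n=\xi_1\oplus\dots\oplus\xi_k$, each $\dim\xi_j\le d$, and each $L_j\subset\xi_j$ is compact and convex.

**Corollary** (Klain [1]).

* **(a)** *Every $d$-decomposable set is $d$-reliable.*
* **(b)** *No smooth convex body in $\mathbb R^n$ is $d$-reliable. The hiding set can be taken to be an $n$-simplex.*
* **(c)** *$L$ is $1$-reliable if and only if it is $1$-decomposable, that is, a parallelotope.*
* **(d)** *A centrally symmetric $L$ is $2$-reliable if and only if it is $2$-decomposable.*

*Proof of (a).* Let $p_j:\mathbb R^n\to\xi_j$ be the projections of the direct sum. Then $p_j=p_j\pi_j$, where $\pi_j$ is the orthogonal projection onto a $d$-dimensional subspace containing $(\ker p_j)^\perp$. If $K$ hides behind $L$, it follows that $p_jK+w_j\subset L_j$ for some $w_j\in\xi_j$. Hence $K+\sum_j w_j\subset L$.

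*Proof of (b).* Here $N(L)$ is the whole unit sphere, which contains a simplicial family with $n+1$ members. The proof of necessity uses only the open conditions (1) and $u_i\cdot y_i>h_L(u_i)$. So the points $y_0,\dots,y_n$ can be perturbed to be affinely independent.

*Proof of (c) and (d).* The "if" parts follow from (a). For the converses, we first recover the classical formula
$$L=\{x\in E:\ u\cdot x\le h_L(u)\text{ for all }u\in N(L)\}. \tag{2}$$
Given $p\in E\setminus L$ and a ball $B\subset\operatorname{int}L$, take the largest $\lambda\in[0,1]$ with $(1-\lambda)B+\lambda p\subset L$. Then $\lambda<1$, and this ball touches the boundary of $L$ at a regular point, with normal $u$. We have $h_L(u)=(1-\lambda)h_B(u)+\lambda\,u\cdot p$ and $h_B(u)<h_L(u)$. Hence $u\cdot p>h_L(u)$, which proves (2).

Next we show that $N(L)=-N(L)$. In (d) this is clear. In (c), note that $N(L)$ positively spans $E$. Otherwise some nonzero $v\in E$ would satisfy $u\cdot v\le0$ for all $u\in N(L)$, and $L$ would be unbounded by (2). So for $u\in N(L)$, the vector $-u$ is a positive combination of members of $N(L)$. In a shortest such combination they are linearly independent, and together with $u$ they form a simplicial family. By the theorem this family has two members, so $-u\in N(L)$.

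Consequently, any minimal linearly dependent subset of $N(L)$ becomes a simplicial family in $N(L)$ after sign changes. It therefore has at most $d+1$ members, where $d=1$ in (c) and $d=2$ in (d).

Choose a basis $b_1,\dots,b_r$ of $E$ from $N(L)$, which spans $E$ by (2). The *support* of $u\in N(L)$ is the set of indices of its nonzero coordinates in this basis. A vector outside the basis, together with the basis vectors in its support, is minimally dependent. So every support has at most $d$ elements.

When $d=2$, distinct two-element supports are disjoint. Indeed, if $u$ and $u'$ had supports $\{1,2\}$ and $\{1,3\}$, then $\{u,u',b_2,b_3\}$ would be a minimal dependent set with four members.

In both cases, therefore, $\{1,\dots,r\}$ splits into blocks of size at most $d$ such that each support lies in one block. In the coordinates $z_j=b_j\cdot x$ on $E$, each inequality in (2) involves only one block. So $L$ is a product of convex sets of dimension at most $d$. If $E\ne\mathbb R^n$, complete the decomposition by splitting $E^\perp$ into lines, each carrying the summand $\{0\}$. ∎

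Klain's square pyramid shows that symmetry is needed in (d). Its facet normals are proportional to $-e_3$, $e_3\pm e_1$ and $e_3\pm e_2$. By $(*)$, a simplicial family of four of them would contain $-e_3$. It would also contain a pair $e_3\pm e_j$, and these three vectors would form a dependent proper subfamily, which is impossible. So the pyramid is $2$-reliable. It has five vertices, so it is not a prism and hence is not $2$-decomposable.

## References

1. D. A. Klain, *If you can hide behind it, can you hide inside it?*, Trans. Amer. Math. Soc. **363** (2011), 4585–4601. arXiv:0905.3703.
2. D. A. Klain, *Containment and inscribed simplices*, arXiv:0905.3514.
3. R. Brandenberg and S. König, *No dimension independent core-sets for containment under homothetics*, arXiv:1010.4229.
4. V. G. Boltyanski, *Helly's theorem for $H$-convex sets*, Dokl. Akad. Nauk SSSR **226** (1976), 249–252.
5. V. Boltyanski, H. Martini and P. S. Soltan, *Excursions into Combinatorial Geometry*, Springer, 1997.
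6. C. Chen, T. Khovanova and D. A. Klain, *Volume bounds for shadow covering*, arXiv:1109.1619.
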